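\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Hc}{\mathrm{H}_c}
\newcommand{\rH}{\widetilde{\mathrm{H}}}
\newcommand{\Gtwo}{\Gamma_g^{(2)}}
\newcommand{\cM}{\mathcal{M}}

\title{A short proof of the tropical Serre spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bibby, Chan, Gadish and Yun constructed a spectral sequence that computes the $S_n$-equivariant rational cohomology of the tropical moduli space $\Delta_{g,n}$ from configuration spaces of graphs. We obtain their theorem by filtering the moduli space itself, according to the number of edges left when the markings are forgotten. The proof uses only the textbook properties of cohomology with compact supports.
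\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta_{g,n}$ be the moduli space of stable $n$-marked tropical curves of genus $g$ and volume~$1$. Up to a shift in degree, its reduced rational cohomology is the weight $0$ compactly supported cohomology of $\cM_{g,n}$ \cite{CGP}. The space $\cM_{g,n}$ fibers over $\cM_g$ with configuration spaces of surfaces as fibers. Bibby, Chan, Gadish and Yun \cite{BCGY} found a counterpart of the resulting Serre spectral sequence in which graphs replace surfaces, and used it for calculations in genus $3$. This note gives an elementary proof of their theorem.

Write $\Gtwo$ for the category of $2$-connected graphs of genus $g$ with all valences at least $3$, and $R_g$ for a wedge of $g$ circles. A representation $V$ of $\Out(F_g)$ determines a graph complex $\GC^*(\Gtwo;V)$. The representations needed here are the compactly supported cohomology groups of the ordered configuration space $\Conf_n(R_g)$. Both constructions are recalled in \S\ref{sec:graph}. All cohomology has rational coefficients.

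\begin{thm}[{\cite[Theorem 1.1]{BCGY}}]\label{thm:main}
Let $g\ge2$ and $n\ge1$. There is a spectral sequence of $S_n$-representations
\[
E_1^{p,q}=\GC^p\bigl(\Gtwo;\Hc^q(\Conf_n(R_g))\bigr)\ \Longrightarrow\ \rH^{p+q}(\Delta_{g,n})
\]
in which $d_1$ is the differential of the graph complex. Only the rows $q=n-1$ and $q=n$ can be nonzero. One has $E_\infty=E_1$ if $g=2$, $E_\infty=E_2$ if $g=3$, and $E_\infty=E_3$ if $g>3$.
\end{thm}

\subsection{Filtering by the core}
We work in the cone $M$ over $\Delta_{g,n}$. Outside a closed subset with no compactly supported cohomology, a point of $M$ is a graph $G\in\Gtwo$, its \emph{core}, equipped with edge lengths and $n$ distinct points. Filter $M$ by the number of edges of the core. The strata are
\[
\bigl((0,\infty)^{E(G)}\times\Conf_n(G)\bigr)/\Aut(G),
\]
and their compactly supported cohomology is the required $E_1$-page. The parametrization of a stratum extends to a map
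\[
\chi_G\colon[0,\infty)^{E(G)}\times G^n\longrightarrow M
\]
that respects the filtration. Pulling back along $\chi_G$ turns $d_1$ into the coboundary map of an orthant, and this is the graph differential.

\subsection{Relationship with earlier work}
Graph complexes with coefficients in $\Out(F_g)$-representations, and the idea of sorting hairy graphs by their cores, come from Turchin--Willwacher \cite{TW}, who work with Hochschild--Pirashvili homology. An approach through the Leray spectral sequence of the map forgetting markings, proposed by Hainaut and Petersen, is reported in \cite[\S1.2]{BCGY}.

The closest precedent for our argument is the genus $2$ case in \cite[\S3]{BCGY2}. There the theta graph is the only core, and its stratum is parametrized as above. For general $g$, products of a simplex with $G^n$ appear in \cite[\S5.1]{BCGY} as pieces of a family over Outer Space. Lemma~\ref{lem:conf} is from \cite[\S2]{BCGY2}, and the two graphs that we use for degeneration in genus $3$ are those of \cite[Appendix A]{BCGY}.

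The closed subset that we discard is the cone on the bridge locus. Chan--Galatius--Payne proved that the bridge locus is contractible \cite[Theorem 1.1(4)]{CGP}; see also the earlier work of Conant--Gerlits--Vogtmann \cite{CGV} on cut vertices. The proof in \cite{BCGY} quotes this theorem. We need only its rational consequence, which we prove in Appendix~\ref{app}. The idea used there, of expanding a graph canonically by bridges, is taken from \cite{CGP}.

\subsection{What's new}
The proof in \cite[\S\S3--5]{BCGY} constructs an $n$-marked version of Outer Space and a \v{C}ech complex for invariant pushforwards of equivariant constructible sheaves. It identifies the differentials through retractions of open stars, and then compares two double complexes to remove repeated markings. None of these steps is needed here. The filtration of $M$ supplies the spectral sequence at the outset, so its first page can be identified one graph at a time, by naturality. The group $\Out(F_g)$ enters only to name the coefficients. Degeneration in genus $3$ is read off from a single term of the differential, without a formula for sums over orbits.

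We use no result of \cite{BCGY}, \cite{BCGY2} or \cite{CGP} beyond definitions. The general results on sheaves and the computer calculations in \cite{BCGY} are separate from Theorem~\ref{thm:main}, and we do not address them.

\section{Graph complexes}\label{sec:graph}

Graphs are finite and connected, and may have loops and parallel edges. Each edge is a copy of the unit interval, and isomorphisms and contractions are affine on edges. A graph is \emph{$2$-connected} if removing a point never disconnects it. When there are no univalent vertices, it suffices to test this at vertices. A $2$-connected graph of genus $g\ge2$ has no loops.

The morphisms of $\Gtwo$ are composites of isomorphisms and contractions $\pi_e\colon G\to G/e$ of non-loop edges; all are homotopy equivalences. Fix a homotopy equivalence $m_G\colon R_g\to G$ for each $G$. Recall that $\Out(F_g)$ is the group of homotopy classes of self-equivalences of $R_g$. A morphism $\phi\colon G\to G'$ thus acts on any right $\Out(F_g)$-representation $V$ through $m_{G'}^{-1}\phi\, m_G$, and we denote this action by $\phi^*$. For a finite set $E$, let $\det E$ be the top exterior power of $\Q^E$.

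\begin{defn}[{\cite[\S2]{BCGY}}]
An element of $\GC^p(\Gtwo;V)$ is a family of elements $\alpha_G\in\det E(G)\otimes V$, indexed by the graphs $G\in\Gtwo$ with $p+1$ edges and compatible with all isomorphisms. Thus
\[
\GC^p(\Gtwo;V)\cong\bigoplus_{[G]\,:\,|E(G)|=p+1}\bigl(\det E(G)\otimes V\bigr)^{\Aut(G)}.
\]
The differential is
\begin{equation}\label{eq:d}
(d\alpha)_G=\sum_{e\,:\,G/e\in\Gtwo}e\wedge\pi_e^*\alpha_{G/e},
\end{equation}
where $E(G/e)$ is identified with $E(G)\setminus e$.
\end{defn}

For a graph $G$, let $D_G\subset G^n$ be the set of tuples with two equal entries, and put
\[
V_G^q=\Ho^q(G^n,D_G)=\Hc^q(\Conf_n(G)).
\]

\begin{lem}\label{lem:conf}
The $S_n$-representation $V_G^q$ is a contravariant homotopy functor of $G$. It vanishes unless $q\in\{n-1,n\}$.
\end{lem}

\begin{proof}
Maps and homotopies of graphs, applied in each coordinate, give $S_n$-equivariant maps and homotopies of the pairs $(G^n,D_G)$. So we may assume $G=R_g$. The configurations avoiding the vertex form a disjoint union of open $n$-cells, one for each way to distribute and order the points along the edges. Their closed complement is likewise a disjoint union of open $(n-1)$-cells. Now apply the long exact sequence.
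\end{proof}

This defines the action of $\Out(F_g)$ on $V^q=V^q_{R_g}$ in Theorem~\ref{thm:main}. The isomorphisms $m_G^*\colon V_G^q\to V^q$ carry pullback along $\phi$ to the map $\phi^*$ above. We may therefore regard $\alpha_G$ as an element of $\det E(G)\otimes V_G^q$, and $\pi_e^*$ in \eqref{eq:d} as the ordinary pullback.

\section{Cohomology with compact supports}\label{sec:compact}

We list the standard facts that we use; see \cite[Chapter II]{Bredon}. Spaces are locally compact and Hausdorff. For a closed subset $B\subset Y$ we have $\Hc^*(Y,B)=\Hc^*(Y\setminus B)$, and this group is contravariant for proper maps of pairs.

\begin{enumerate}
\item[(C1)] A triple of closed subsets has a long exact sequence, natural for proper maps. Hence a finite closed filtration $Y_{-1}\subset Y_0\subset\dots\subset Y_r$ gives a spectral sequence
\[
E_1^{p,q}=\Hc^{p+q+1}(Y_p,Y_{p-1})\ \Longrightarrow\ \Hc^{p+q+1}(Y_r,Y_{-1}),
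\]
where $d_1$ is the connecting map of the triple $(Y_{p+1},Y_p,Y_{p-1})$.

\item[(C2)] For a finite set $E$, put $C_E=[0,\infty)^E$ and $C_E^\circ=(0,\infty)^E$. We have $\Hc^*([0,\infty))=0$, so the connecting map $\Ho^0(\{0\})\to\Hc^1((0,\infty))$ is an isomorphism. Taking the image of $1$ as the generator in each coordinate, the K\"unneth formula gives natural isomorphisms
\[
\Hc^{|E|+q}(C_E^\circ\times F)=\det E\otimes\Hc^q(F).
\]
Under these, the connecting map from the union of the open facets $C^\circ_{E\setminus e}\times F$ to $C_E^\circ\times F$ is $(\beta_e)\mapsto\sum_e e\wedge\beta_e$.

\item[(C3)] Suppose that a finite group $A$ acts on $Y$, and that a proper map $f\colon Y\to Y'$ induces a bijection $Y/A\to Y'$. This bijection is closed, hence a homeomorphism. By transfer, $f^*$ identifies $\Hc^*(Y')$ with $\Hc^*(Y)^A$.
\end{enumerate}

\section{The $2$-connected locus and its parametrization}\label{sec:locus}

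\subsection{The moduli space}
We follow the definitions of \cite[\S2]{CGP}. A \emph{stable graph} is a graph $\Lambda$ with weights $w\colon V(\Lambda)\to\mathbb{Z}_{\ge0}$ and a marking $\{1,\dots,n\}\to V(\Lambda)$. It must satisfy $b_1(\Lambda)+\sum_v w(v)=g$ and $2w(v)+\operatorname{val}(v)\ge3$ for all $v$, where $\operatorname{val}$ counts half-edges and markings. There are finitely many stable graphs up to isomorphism. Contracting a non-loop edge adds the weights of its ends, and contracting a loop raises the weight of its vertex by one.

The points of $M=M^{\mathrm{trop}}_{g,n}$ are the isomorphism classes of stable graphs with positive edge lengths. The topology is the quotient topology for the maps $C_{E(\Lambda)}\to M$ that contract the edges of length zero. These maps are proper, since they preserve the volume, that is, the total length. The space $M$ is the open cone on its compact subspace $\Delta_{g,n}$ of volume $1$. Its one-point compactification is therefore the suspension of $\Delta_{g,n}$, and
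\begin{equation}\label{eq:cone}
\Hc^{k+1}(M)\cong\rH^k(\Delta_{g,n})
\end{equation}
as $S_n$-representations.

Call a stable graph \emph{good} if it is $2$-connected, its weights are zero, and its marking is injective. Let $N\subset M$ be the set of curves whose graph is not good.

\begin{lem}\label{lem:closed}
The subset $N$ is closed.
\end{lem}

\begin{proof}
We check that if $\Lambda$ is not good, then neither is $\Lambda/e$. Positive weights and repeated markings survive contraction. If $\Lambda$ has neither, then it has no univalent vertex and is not $2$-connected. It is then a union of two subgraphs that meet in one vertex and each contain a cycle. Contracting a loop creates a positive weight, and contracting any other edge preserves such a decomposition.
\end{proof}

\begin{prop}\label{prop:acyclic}
We have $\Hc^*(N)=0$.
\end{prop}

This is the rational form of \cite[Theorem 1.1(4)]{CGP}. Appendix~\ref{app} contains a direct proof.

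\subsection{Placing points on a core}
The \emph{core} of a good curve is the graph in $\Gtwo$ obtained by forgetting the markings and suppressing the bivalent vertices. For $G\in\Gtwo$ write $C_G=C_{E(G)}$, and define an $S_n$-equivariant map
\[
\chi_G\colon C_G\times G^n\longrightarrow M
\]
as follows. Given $(\ell,x)$, subdivide $G$ at the points $x_i$ and put the marking $i$ at $x_i$. Distribute each length $\ell(e)$ proportionally among the pieces of $e$. Then contract the edges of length zero.

\begin{lem}\label{lem:chi}
The maps $\chi_G$ are continuous and proper, and have the following properties.
\begin{enumerate}
\item[(a)] If $\chi_G(\ell,x)$ is good, then $x\notin D_G$ and the core is $G/\ell^{-1}(0)$.
\item[(b)] Let $\phi\colon G\to G'$ be a morphism of $\Gtwo$, and use it to identify $C_{G'}$ with a face of $C_G$. Then $\chi_G(\ell,x)=\chi_{G'}(\ell,\phi(x))$ for $\ell\in C_{G'}$.
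\item[(c)] The map $\chi_G$ induces a bijection from $(C_G^\circ\times\Conf_n(G))/\Aut(G)$ to the set of good curves with core isomorphic to $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda$ be one of the finitely many stable graphs obtained by subdividing $G$ at $n$ new vertices, marked $1,\dots,n$. Let $Q_\Lambda\subset C_{E(\Lambda)}$ be the compact polytope of length functions $t$ that sum to $1$ along each edge of $G$. Recording the positions of the markings gives a continuous surjection $\coprod_\Lambda Q_\Lambda\to G^n$. Its product with $C_G$ is a proper surjection, hence a quotient map. On $C_G\times Q_\Lambda$, the map $\chi_G$ is
\[
(\ell,t)\longmapsto\bigl(\ell(e)\,t(f)\bigr)_{f\subset e}\in C_{E(\Lambda)}
\]
followed by $C_{E(\Lambda)}\to M$. So $\chi_G$ is continuous. It is proper because $G^n$ is compact and $\chi_G(\ell,x)$ has volume $\sum_e\ell(e)$.

In (a), the markings are distinct and the weights vanish. Hence $x\notin D_G$ and $\ell^{-1}(0)$ contains no cycle. So $G/\ell^{-1}(0)$ has all valences at least $3$, and the curve is a subdivision of it. Part (b) is immediate from the definition. For (c), a good curve is the same as its core together with positive edge lengths and $n$ distinct points. An isomorphism of good curves is the same as an isomorphism of cores that respects these data.
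\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The filtration}
Let $X_p\subset M$ consist of $N$ and the good curves whose core has at most $p+1$ edges. By Lemma~\ref{lem:chi}(a) and (c), it is the union of $N$ and the images of finitely many proper maps $\chi_G$, so it is closed. We obtain a finite $S_n$-invariant filtration of $M$ with $X_{-1}=N$. By Proposition~\ref{prop:acyclic} and \eqref{eq:cone}, its spectral sequence (C1) is
\[
E_1^{p,q}=\Hc^{p+q+1}(X_p,X_{p-1})\ \Longrightarrow\ \Hc^{p+q+1}(M,N)\cong\rH^{p+q}(\Delta_{g,n}).
\]

We filter the source of $\chi_G$ as well. Let $P_k(G)\subset C_G\times G^n$ be the closed set of pairs $(\ell,x)$ such that $\ell$ has at most $k+1$ nonzero coordinates or $x\in D_G$. By Lemma~\ref{lem:chi}(a),
\[
\chi_G(P_k(G))\subset X_k\qquad\text{for all }k.
\]

\subsection{The terms of the first page}
Let $G$ have $p+1$ edges. Then $P_p(G)=C_G\times G^n$, and
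\[
\chi_G^{-1}(X_p\setminus X_{p-1})=P_p(G)\setminus P_{p-1}(G)=C_G^\circ\times\Conf_n(G).
\]
For $\alpha\in E_1^{p,q}$ we use (C2) to define
\[
\alpha_G=\chi_G^*\alpha\in\Hc^{p+q+1}(P_p(G),P_{p-1}(G))=\det E(G)\otimes V_G^q.
\]
By Lemma~\ref{lem:chi}(b), these classes are compatible with isomorphisms of graphs. By Lemma~\ref{lem:chi}(c), the space $X_p\setminus X_{p-1}$ is the disjoint union of the images of the spaces $C_G^\circ\times\Conf_n(G)$, one for each isomorphism class. These finitely many images are closed in it, and so also open. Applying (C3) to each of them shows that $\alpha\mapsto(\alpha_G)$ is an $S_n$-equivariant isomorphism
\[
E_1^{p,q}\xrightarrow{\ \cong\ }\GC^p(\Gtwo;V^q).
\]

\subsection{The first differential}
Now let $G$ have $p+2$ edges, and write $E=E(G)$ and $P_k=P_k(G)$. The space $P_p\setminus P_{p-1}$ is the disjoint union of the open facets $C^\circ_{E\setminus e}\times\Conf_n(G)$. Naturality of the connecting map and (C2) give a commutative square
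\[
\xymatrix@C=6pc{
E_1^{p,q}\ar[r]^-{d_1}\ar[d]_{\chi_G^*} & E_1^{p+1,q}\ar[d]^{\chi_G^*}\\
\bigoplus_{e\in E}\det(E\setminus e)\otimes V_G^q\ar[r]^-{\sum_e e\wedge(-)} & \det E\otimes V_G^q.
}
\]
Thus $(d_1\alpha)_G=\sum_e e\wedge\beta_e$. Here $\beta_e$ is the pullback of $\alpha$ along the restriction of $\chi_G$ to the closed facet $C_{E\setminus e}\times G^n$, taken relative to its intersection with $P_{p-1}$. There are two cases.
\begin{itemize}
\item If $G/e\notin\Gtwo$, then the whole facet maps into $X_{p-1}$ by Lemma~\ref{lem:chi}(a). So $\beta_e=0$.
\item If $G/e\in\Gtwo$, then the restriction is $\chi_{G/e}\circ(\mathrm{id}\times\pi_e^n)$ by Lemma~\ref{lem:chi}(b). So $\beta_e=\pi_e^*\alpha_{G/e}$.
\end{itemize}
Hence $d_1$ is the graph differential \eqref{eq:d}.

\subsection{Degeneration}
By Lemma~\ref{lem:conf}, only the rows $q=n-1$ and $q=n$ can be nonzero. So $d_r=0$ for $r\ge3$, in every genus. A graph in $\Gtwo$ has between $2$ and $2g-2$ vertices, so only the columns $g\le p\le 3g-4$ can be nonzero. For $g=2$ this is a single column, and $E_\infty=E_1$.

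For $g=3$, the only $d_2$ that could be nonzero is $E_2^{3,n}\to E_2^{5,n-1}$. The only graph contributing to column $3$ is the graph $B$ with two vertices and four parallel edges. Let $T\in\Gamma_3^{(2)}$ be a triangle with two of its sides doubled, and let $e$ be the third side. Then $T/e\cong B$, while contracting any other edge of $T$ creates a loop. So for $\alpha\in E_1^{3,n}$, formula \eqref{eq:d} has a single term at $T$:
\[
(d_1\alpha)_T=e\wedge\pi_e^*\alpha_{T/e}.
\]
Since $\pi_e^*$ is invertible, $d_1\alpha=0$ forces $\alpha=0$. Thus $E_2^{3,n}=0$ and $E_\infty=E_2$. \qed

\appendix

\section{Acyclicity of the discarded locus}\label{app}

We prove Proposition~\ref{prop:acyclic} by cutting $N$ into finite quotients of spaces that have a factor $[0,\infty)$.

As in \cite{AC}, replace each weight $w(v)$ by $w(v)$ \emph{virtual loops} at $v$. These carry no length and are never contracted, and contracting a real loop makes it virtual. Stability now says that each vertex has at least three \emph{flags}, meaning half-edges or markings. A \emph{bridge} is an edge lying on no cycle. The other edges, virtual loops included, are partitioned into \emph{blocks}: two edges belong to the same block when some cycle contains both. Each block is a $2$-connected subgraph.

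For a vertex $v$ of a block $K$, let $O(K,v)$ be the set of flags at $v$ that are not in $K$. Call $(K,v)$ a \emph{joint} if $O(K,v)$ is neither empty nor a single marking. If $O(K,v)$ is a single half-edge, call its edge the \emph{stem} of the joint. A stem is a bridge, because a cycle through it would also use an edge of $K$. One bridge may be the stem of two joints.

Every graph that is not good has a joint. Indeed, if there is no joint, then a single block is the whole graph and the markings are distinct. As $g\ge2$, this block contains no loop, real or virtual, so the graph is good.

We use two observations.
\begin{enumerate}
\item[(i)] \emph{Contracting a bridge $e$ preserves the blocks and the joints. The joints with stem $e$ lose their stem, and every other joint keeps its stem or its lack of one.} For $O(K,v)$ changes only if $v$ is an end of $e$, and then a half-edge of $e$ is replaced in it by at least two flags.

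\item[(ii)] \emph{If a joint $(K,v)$ has no stem, there is exactly one way to insert a bridge that is its stem.} One must split $v$ into two vertices joined by a new edge, one carrying the flags of $K$ and the other carrying $O(K,v)$. Both sets have at least two elements, so the result is stable. The new edge is a bridge, because no cycle uses both an edge of $K$ and an edge outside $K$.
\end{enumerate}
Call a stable graph \emph{full} if every joint has a stem.

\begin{lem}\label{lem:full}
Every stable graph $\Lambda_0$ has the form $\Lambda/Z$, with $\Lambda$ full and $Z$ a set of stems. The pair $(\Lambda,Z)$ is unique up to an isomorphism compatible with the contractions to $\Lambda_0$.
\end{lem}

\begin{proof}
Induct on the number of joints without a stem. If there are none, (i) forces $Z=\emptyset$. Otherwise choose one such joint, and let $\Lambda_1$ be the result of inserting its stem as in (ii). By (i), the graph $\Lambda_1$ has fewer joints without a stem, and a solution for $\Lambda_1$ gives one for $\Lambda_0$. Conversely, in any solution $(\Lambda,Z)$ for $\Lambda_0$, the stem $e$ of the chosen joint lies in $Z$ by (i). Then $\Lambda/(Z\setminus e)=\Lambda_1$ by (ii), so uniqueness also follows by induction.
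\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:acyclic}]
Put $c(\Lambda)=(a,b)$, where $a$ counts the real edges that are not bridges and $b$ counts the bridges that are not stems. Order these pairs lexicographically. Contracting a non-bridge lowers $a$. By (i), contracting a stem preserves $c$, and contracting any other bridge preserves $a$ and lowers $b$. So the conditions $c\le c_0$ define a finite closed filtration of $N$. By (C1), it suffices to show that each stratum $N_{c_0}\subset N$, where $c=c_0$, has $\Hc^*(N_{c_0})=0$.

Let $\Lambda$ be full and not good, with $c(\Lambda)=c_0$. Its set $S$ of stems is nonempty, since $\Lambda$ has a joint. By the previous paragraph, the preimage of $N_{c_0}$ under the proper map $C_{E(\Lambda)}\to N$ is
\[
Y_\Lambda=[0,\infty)^S\times(0,\infty)^{E(\Lambda)\setminus S}.
\]
Since $\Hc^*([0,\infty))=0$, the K\"unneth formula gives $\Hc^*(Y_\Lambda)=0$. By Lemma~\ref{lem:full}, these maps induce a bijection
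\[
\coprod_{[\Lambda]}Y_\Lambda/\Aut(\Lambda)\longrightarrow N_{c_0}.
\]
The finitely many pieces are closed in $N_{c_0}$, hence open, and (C3) gives $\Hc^*(N_{c_0})=0$.
\end{proof}

\end{document}
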